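\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Gonality and torsion points on the theta divisor of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on the Jacobian of a curve of genus $g$ and gonality $k$, a theta divisor contains fewer than $kn^{2g-2}$ of the $n$-torsion points as soon as $n^2>2k$. The resulting proportion does not depend on the genus. For $n=2$ we bound the number of vanishing thetanulls, and we confirm a guess of Pareschi and Salvati Manni for the symmetric theta divisors of all curves of gonality $3$, $5$ or $7$, and of simply branched curves of gonality at most $8$.
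\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g$, with $\Theta$ not necessarily symmetric. For $n\geq2$ we write $A[n]$ for the kernel of the multiplication map $n_A$, and
$$\Theta(n):=\#(A[n]\cap\Theta).$$
Upper bounds for this number were found by Marcucci and Pirola \cite{MP} and by Auffarth, Pirola and Salvati Manni \cite{APS}. The optimal bound
\begin{equation}\label{pareschi}
\Theta(n)\leq n^{2g}-(n^2-1)^g,
\end{equation}
conjectured in those papers, was proved by Pareschi and Salvati Manni \cite{PS} for $n=2$ and by Pareschi \cite{P} in general. It is attained only by products of elliptic curves, and both \cite{PS} and \cite{P} ask what happens when $\Theta$ is irreducible.

For a symmetric theta divisor on a hyperelliptic Jacobian one has $\Theta(2)=4^g-\binom{2g+1}{g}$, see \cite{M}. In \cite[\S4]{PS} it is guessed that this is the maximum in the irreducible case. Beauville \cite[\S5]{B} asks the related question of how many vanishing thetanulls, that is, effective even theta characteristics, a non-hyperelliptic curve can have.

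The proportion of $n$-torsion points that \eqref{pareschi} places outside $\Theta$ is $(1-n^{-2})^g$, which tends to zero exponentially with $g$. Our purpose is to show that for Jacobians the proportion is governed by the gonality and not by the genus.

Let $C$ be a smooth connected complex projective curve of genus $g\geq2$, with Jacobian $J=\mathrm{Pic}^0(C)$. The theta divisors of $J$ are
$$\Theta_L:=\{\xi\in J: h^0(L\otimes\xi)>0\},\qquad L\in\mathrm{Pic}^{g-1}(C),$$
so $\Theta_L(n)$ is the number of effective $n$-th roots of $L^n$. We call a cover $C\to\bP^1$ of degree $k$ \emph{simple} if each fibre has at least $k-1$ points. Our main result is the following.

\begin{theorem}\label{main}
Let $\pi:C\to\bP^1$ be a cover of degree $k$ and let $n\geq2$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $n^2>2k$;
\item[(b)] $k\geq3$ and $\pi$ is simple;
\item[(c)] $k$ is an odd prime that does not divide $n$.
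\end{itemize}
Then for every $L\in\mathrm{Pic}^{g-1}(C)$
$$\Theta_L(n)\ \leq\sum_{\eta\in J[n]}h^0(L\otimes\eta)^2\ \leq\ \frac{kg}{g+k-1}\,n^{2g-2}.$$
\end{theorem}

Thus on any curve of gonality $k$, more than half of the $n$-th roots of any line bundle of degree $n(g-1)$ have no sections once $n>\sqrt{2k}$. Hyperelliptic curves with $n=2$ show that the strict inequality in (a) is needed. Cases (b) and (c) do include $n=2$, and they lead to the next statement.

\begin{theorem}\label{two}
Suppose that $C$ has a cover $C\to\bP^1$ of degree $k\geq3$ which is simple or of prime degree.
\begin{itemize}
\item[(i)] The number of vanishing thetanulls of $C$ is at most
$$\left(\frac{kg}{g+k-1}-2\right)4^{g-2}+2^{g-3}.$$
In particular more than $(10-k)4^{g-2}$ theta constants of $C$ are non-zero.
\item[(ii)] If $k$ is the gonality of $C$ and $k\leq8$, then every symmetric theta divisor of $J$ satisfies
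$$\Theta(2)<4^g-\binom{2g+1}{g}.$$
\end{itemize}
\end{theorem}

For example, on a trigonal curve of any genus fewer than one eighth of the even theta constants vanish, while on hyperelliptic curves of large genus almost all of them do. To our knowledge, the best previous lower bound for the number of non-zero theta constants of an arbitrary trigonal curve was of order $3^g$.

With no hypothesis on the curve we obtain:

\begin{proposition}\label{all}
For every curve $C$ of genus $g\geq2$, every theta divisor $\Theta\subset J$ and every $n\geq3$,
$$\Theta(n)\leq\left(\sqrt g+\frac{2g}{n}\right)n^{2g-2}.$$
\end{proposition}

So almost all $n$-torsion points lie outside $\Theta$ when $n$ is large compared with $g^{1/3}$, whereas \eqref{pareschi} needs $n$ large compared with $g^{1/2}$. We do not settle the guess of \cite{PS} for all curves: Theorem \ref{two} gives a positive proportion of non-zero theta constants only for $k\leq9$. Nor do we claim that the exponent $2g-2$ is optimal as $n\to\infty$.

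The idea is to push $\Theta$ forward by $n_J$, which gathers the torsion points at the origin, and to intersect the result with the curve $\{x-y:\pi(x)=\pi(y)\}$. This curve, and the number $kg/(g+k-1)$, come from Lazarsfeld's upper bound for the Seshadri constant of a Jacobian \cite{L}. For $g=2$, where $\Theta$ is itself a curve, Seshadri constants were applied to $\Theta(n)$ in \cite{P}. In general the argument works only if the components of Lazarsfeld's curve through the origin are not contained in $n_J(\Theta)$, and this can fail, as the hyperelliptic case shows. Most of our work goes into excluding it.

\section{A bound for $\Theta(n)$ on Jacobians}

We first show that a theta divisor cannot contain a coset of a sufficiently dense finite group. The averaging argument is the one that proves the completeness of von Neumann lattices by means of the Zak transform \cite{BGZ}.

For a homomorphism $u:A'\to A$ of principally polarized abelian varieties, let $\|u\|$ be the operator norm of its differential with respect to the hermitian forms $H'$ and $H$ of the two polarizations.

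\begin{lemma}\label{coset}
Let $\Theta\subset A$ be a theta divisor, let $x\in A$, and assume $\|u\|<n$. If $x+u(A'[n])\subset\Theta$, then $x+u(A')\subset\Theta$.
\end{lemma}

\begin{proof}
Write $A=V/\Lambda$ and $A'=V'/\Lambda'$. Let $\vartheta$ be a canonical theta function with divisor $\Theta-x$ (see \cite[Ch.~3]{BL}), so that $|\vartheta(v)|e^{-\pi H(v,v)/2}$ is bounded. The entire function $s(z):=\vartheta(u(z)/n)$ on $V'$ vanishes on $\Lambda'$, and we must show that it is zero. Since $\|u\|<n$, there are $c,\varepsilon>0$ with
\begin{equation}\label{decay}
|s(z)|\,e^{-\pi H'(z,z)/2}\leq c\,e^{-\varepsilon H'(z,z)}.
\end{equation}
For each semicharacter $\chi$ of $H'$ consider the factor of automorphy
$$a_\chi(\lambda,z)=\chi(\lambda)\,e^{\pi H'(z,\lambda)+\pi H'(\lambda,\lambda)/2}$$
of the line bundle $L(H',\chi)$, and put
$$s_\chi(z):=\sum_{\lambda\in\Lambda'}a_\chi(\lambda,z)^{-1}s(z+\lambda).$$
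By \eqref{decay} the series converges absolutely, uniformly in $\chi$ and locally uniformly in $z$. By the cocycle relation it is a section of $L(H',\chi)$, and $s_\chi(0)=0$.

As $\chi$ varies, $L(H',\chi)$ runs through the translates of a principal polarization. So for a dense set of $\chi$ its space of sections is spanned by one section that does not vanish at $0$. Hence $s_\chi=0$ for these $\chi$, and by continuity for all $\chi$. The semicharacters form a torsor under the compact group $\mathrm{Hom}(\Lambda',S^1)$. Integrating over it kills every term with $\lambda\neq0$, and we get $s=0$.
\end{proof}

From now on we fix $L\in\mathrm{Pic}^{g-1}(C)$ and $n\geq2$, and we write $\Theta=\Theta_L$. Let $\Delta\subset C\times C$ be the diagonal, and let
$$\delta:C\times C\to J,\qquad (x,y)\mapsto\cO_C(x-y).$$

\begin{definition}
Let $\Gamma\neq\Delta$ be an irreducible curve in $C\times C$. We denote by $N$ its normalization, by $p,q:N\to C$ the two projections, and by
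$$u_\Gamma:=p_*-q_*:J(N)\to J$$
the homomorphism induced by $\delta\circ(p,q):N\to J$.
\end{definition}

The transpose of the differential of $u_\Gamma$ is $p^*-q^*$, acting on holomorphic $1$-forms. In terms of the $L^2$ norm of such forms we therefore have
\begin{equation}\label{norm}
\|u_\Gamma\|=\max\{\|p^*\omega-q^*\omega\|:\omega\in H^0(K_C),\ \|\omega\|=1\}.
\end{equation}

\begin{lemma}\label{lift}
If $\delta(\Gamma)\subset n_J(\Theta)$, then $\Theta$ contains a translate of $u_\Gamma(J(N)[n])$.
\end{lemma}

\begin{proof}
Write $J=V/\Lambda$ and let $\vartheta$ be a theta function with divisor $\Theta$. Lift $N\to J$ to a map $\gamma:\widetilde N\to V$ on the universal cover. By hypothesis, the product of the functions $\vartheta((\gamma+\lambda)/n)$, with $\lambda$ running through representatives of $\Lambda/n\Lambda$, is zero. Since $\widetilde N$ is connected, one factor vanishes identically. The deck transformations change $\gamma$ by the elements of $u_\Gamma(H_1(N,\bZ))$, so it suffices to evaluate this factor on one fibre of $\widetilde N\to N$.
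\end{proof}

\begin{lemma}\label{prym}
If $\Gamma$ meets $\Delta$, then $\Theta$ contains no translate of $B:=u_\Gamma(J(N))$.
\end{lemma}

\begin{proof}
The conormal space of $B$ at the origin is
$$W=\{\omega\in H^0(K_C):p^*\omega=q^*\omega\}.$$
If $\dim W\leq1$ the claim is clear, because $\Theta$ is an irreducible ample divisor and $g\geq2$. So assume $\dim W\geq2$. Then $p$ and $q$ are non-constant, and the field
$$\{h\in\bC(C):p^*h=q^*h\}$$
contains a non-constant function $h_0$, namely a ratio of two elements of $W$. It is thus the function field of a smooth curve $C'$, and we obtain $f:C\to C'$ with $fp=fq$. Since $p\neq q$, the degree $d$ of $f$ is at least $2$.

If $\omega\in W$, then $\omega/dh_0\in\bC(C')$. So $\omega$ is the pullback of a meromorphic form on $C'$, which is necessarily holomorphic. Hence $W=f^*H^0(K_{C'})$. This means that $B$ is the identity component of the kernel of $\Nm_f:J\to J':=J(C')$.

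We claim that this kernel is connected. Suppose that $f=e\circ f_1$, where $e:C''\to C'$ is a connected \'etale cover. The maps $f_1p$ and $f_1q$ lift the same map $N\to C'$, and they agree at a point because $\Gamma$ meets $\Delta$. They are therefore equal, and $e$ is an isomorphism by the definition of $C'$. Consequently $f$ is surjective on fundamental groups, hence on integral first homology, and the claim follows.

Since $\Nm_f\circ f^*$ is multiplication by $d$, we conclude that $f^*(J'[d])\subset B$. Now suppose $x+B\subset\Theta$. Then $x+y+f^*(J'[d])\subset\Theta$ for every $y\in B$. The polarization of $J$ pulls back to $d$ times that of $J'$, so $\|f^*\|=\sqrt d<d$. Lemma \ref{coset} gives $x+y+f^*J'\subset\Theta$ for every $y\in B$. This is absurd, as $B+f^*J'=J$.
\end{proof}

The three lemmas together give the criterion we need.

\begin{proposition}\label{criterion}
If $\Gamma$ meets $\Delta$ and $\|u_\Gamma\|<n$, then $\delta(\Gamma)\not\subset n_J(\Theta)$. \qed
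\end{proposition}

This applies to the fibres of the two projections of $C\times C$, for which $u_\Gamma=\pm1$. In particular
$$D:=\delta^*\big((n_J)_*\Theta\big)$$
is a well-defined effective divisor, and it contains no fibre. Let $F$ be the sum of one fibre of each projection. Recall that $\delta^*\Theta$ is numerically equivalent to $T:=(g-1)F+\Delta$, and that
\begin{equation}\label{numbers}
\begin{gathered}
T\cdot F=2g,\qquad T\cdot\Delta=0,\qquad T^2=2g(g-1),\\
\Delta\cdot F=2,\qquad\Delta^2=2-2g.
\end{gathered}
\end{equation}
The class $T$ is nef. Since
\begin{equation}\label{pull}
n_J^*(n_J)_*\Theta=\sum_{\eta\in J[n]}\Theta_{L\otimes\eta},
\end{equation}
we have $D\equiv n^{2g-2}T$.

Next we estimate the multiplicity of $D$ along the diagonal. The local computation is classical; compare \cite{F} and \cite{BV}.

\begin{lemma}\label{order}
The multiplicity of $\Delta$ in $D$ is at least $\sum_{\eta\in J[n]}h^0(L\otimes\eta)^2$.
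\end{lemma}

\begin{proof}
Fix $y\in C$ and a local coordinate $z$ centred at $y$. For $x$ near $y$, let $\alpha(x)\in V$ be the lift of $\delta(x,y)$ near $0$. Let $\vartheta_\eta$ be a local equation of $\Theta_{L\otimes\eta}$ at $0$. By \eqref{pull}, the restriction of $D$ to $C\times\{y\}$ has local equation $\prod_\eta\vartheta_\eta(\alpha(x)/n)$. Since $y$ is arbitrary, it suffices to show that each factor vanishes at $x=y$ to order at least $r^2$, where $r=h^0(L\otimes\eta)$.

Expand $\vartheta_\eta(t\alpha(x))=\sum_ic_i(t)z(x)^i$. The $c_i$ are polynomials in $t$. So it is enough to prove that $c_i(-j)=0$ for all $i<r^2$ and all integers $j\geq g$.

The line bundle $M=L\otimes\eta(jy)$ has $h^0(M)=j$ and $h^1(M)=0$. The cohomology of $M(-jx)$ is thus computed by the evaluation map $H^0(M)\to H^0(M|_{jx})$. By the determinantal description of the theta divisor, $\vartheta_\eta(-j\alpha(x))$ is a unit times the determinant of this map, which is the Wronskian of $H^0(M)$. Its order at $y$ is $\sum_i(a_i-i)$, where $a_0<\dots<a_{j-1}$ are the orders of vanishing at $y$ of the sections of $M$. Since $h^0(M(-jy))=r$, the last $r$ of the $a_i$ are at least $j,j+1,\dots,j+r-1$. Each of them contributes at least $r$ to the sum, and the other terms are non-negative.
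\end{proof}

We can now prove the bound in terms of the gonality. Given $\pi:C\to\bP^1$ of degree $k$, write
$$C\times_{\bP^1}C=\Delta+Y.$$
Then $Y$ is a reduced curve not containing $\Delta$, and $Y\equiv kF-\Delta$.

\begin{proposition}\label{intersect}
Suppose that no component of $Y$ meeting $\Delta$ is contained in $D$. Then
$$\sum_{\eta\in J[n]}h^0(L\otimes\eta)^2\leq\frac{kg}{g+k-1}\,n^{2g-2}.$$
\end{proposition}

\begin{proof}
Let $\mu$ be the left-hand side. By Lemma \ref{order}, $D-\mu\Delta$ is effective. Let $\Gamma$ be a component of $Y$. If $\Gamma$ meets $\Delta$, then $(D-\mu\Delta)\cdot\Gamma\geq0$ by hypothesis. If it does not, the same holds because $D$ is nef. By \eqref{numbers},
$$0\leq(D-\mu\Delta)\cdot Y=2kg\,n^{2g-2}-\mu(2k+2g-2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (a)]
Let $\omega\in H^0(K_C)$. Over a small disc in $\bP^1$ free of branch points, with coordinate $t$, write $\omega$ as $\omega_i\,dt$ on the $i$-th sheet. The sheets of $Y$ over this disc correspond to the ordered pairs $i\neq j$, and
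$$\sum_{i\neq j}|\omega_i-\omega_j|^2=2k\sum_i|\omega_i|^2-2\Big|\sum_i\omega_i\Big|^2\leq2k\sum_i|\omega_i|^2.$$
Integrating over $\bP^1$ and using \eqref{norm}, we find $\|u_\Gamma\|^2\leq2k<n^2$ for every component $\Gamma$ of $Y$. Propositions \ref{criterion} and \ref{intersect} give the result.
\end{proof}

For an arbitrary curve we intersect the residual divisor with itself instead.

\begin{proof}[Proof of Proposition \ref{all}]
Write $n^{2-2g}D=m\Delta+R$, where $R=\sum_ic_i\Gamma_i$, with $c_i>0$ and the $\Gamma_i$ distinct irreducible curves different from $\Delta$. By Lemma \ref{order}, $\Theta(n)\leq mn^{2g-2}$. Put $e_i=\Gamma_i\cdot F$. From \eqref{numbers} we get
$$R^2=2(g-1)(g-m^2),\qquad\sum_ic_ie_i=2(g-m)\leq2g.$$

If $\Gamma_i$ does not meet $\Delta$, then $R\cdot\Gamma_i=T\cdot\Gamma_i\geq0$. Suppose that it does. It is not a fibre, so its projections have degrees $a,b\geq1$, with $a+b=e_i$. By Proposition \ref{criterion} and \eqref{norm},
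$$n\leq\|u_{\Gamma_i}\|\leq\sqrt a+\sqrt b,$$
and hence $e_i\geq n^2/2$. By the adjunction and Riemann--Hurwitz formulas,
$$\Gamma_i^2\geq(2g-2)\max(a,b)-(2g-2)e_i\geq-(g-1)e_i.$$
Therefore
$$c_i\,R\cdot\Gamma_i\geq c_i^2\,\Gamma_i^2\geq-\frac{2(g-1)}{n^2}(c_ie_i)^2.$$

Summing over $i$ gives $R^2\geq-8(g-1)g^2/n^2$. Thus $m^2\leq g+4g^2/n^2$, and so $m\leq\sqrt g+2g/n$.
\end{proof}

\section{Small values of $n$}

\subsection{Monodromy}
When $n^2\leq2k$ the norm estimate is no longer enough. We replace it by the following observation.

\begin{lemma}\label{mix}
Let $\Gamma$ be a component of $Y$. Suppose that for every prime $\ell$ dividing $n$, the only $\xi\in J[\ell]$ with $p^*\xi\simeq q^*\xi$ is the trivial one. Then $\Gamma$ is not contained in $D$.
\end{lemma}

\begin{proof}
The hypothesis says that $p^*-q^*$ is injective on $H^1(C,\bZ/\ell\bZ)$. By duality, $u_\Gamma:H_1(N,\bZ)\to H_1(C,\bZ)$ is surjective modulo each such $\ell$, and hence modulo $n$. So $u_\Gamma(J(N)[n])=J[n]$. If $\Gamma$ were contained in $D$, then $\Theta$ would contain a translate of $J[n]$ by Lemma \ref{lift}. This contradicts Lemma \ref{coset}, applied to the identity of $J$.
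\end{proof}

By Proposition \ref{intersect}, it remains to check the hypothesis of this lemma in cases (b) and (c). In the next two proofs we fix a prime $\ell$ dividing $n$, a component $\Gamma$ of $Y$, and $\xi\in J[\ell]$ with $p^*\xi\simeq q^*\xi$. We let $\widehat C\to\bP^1$ be the Galois closure of $\pi$, with group $G\subset S_k$.

\begin{proof}[Proof of Theorem \ref{main} in case (b)]
The group $G$ is transitive and generated by transpositions, so $G=S_k$ and $Y$ is irreducible. Write $\xi=\cO_C(E)$ and $\ell E=\mathrm{div}(h)$. For $c\in\bC(C)$ we denote by $c=c_1,c_2,\dots,c_k$ its conjugates in $\bC(\widehat C)$.

By hypothesis $h_1/h_2=w_{12}^\ell$ for some $w_{12}\in\bC(N)$, and $\bC(N)$ is the fixed field of the subgroup fixing $1$ and $2$. The conjugates of $w_{12}$ are functions $w_{ij}$, $i\neq j$, with $w_{ij}^\ell=h_i/h_j$. For distinct $i,j,m$, the function $w_{ij}w_{jm}/w_{im}$ is an $\ell$-th root of unity $\zeta$. It does not depend on the triple, since $G$ is $3$-transitive. After dividing all the $w_{ij}$ by $\zeta$ we have
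$$w_{ij}w_{jm}=w_{im}.$$
As $k\geq3$, this implies $w_{ij}w_{ji}=1$. With $w_{ii}:=1$, the displayed relation then holds for all triples.

We now argue as in Hilbert's Theorem 90. By linear independence of characters, there is $c\in\bC(C)$ such that $v:=\sum_jw_{1j}c_j$ is not zero. The function $v$ is fixed by the stabilizer of $1$, so it belongs to $\bC(C)$, and $v_i=\sum_jw_{ij}c_j=w_{i1}v$. Hence $h_i/v_i^\ell$ does not depend on $i$, and $h=v^\ell\,\pi^*\varphi$ for some $\varphi\in\bC(\bP^1)$.

The divisor of $\pi^*\varphi$ is divisible by $\ell$. Since $\pi$ is simple and $k\geq3$, every fibre contains an unramified point, so the divisor of $\varphi$ is divisible by $\ell$ too. Thus $\varphi$ and $h$ are $\ell$-th powers, and $\xi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (c)]
Here $\ell\neq k$. Note that $\Nm_\pi\xi$ is trivial, being a line bundle of degree $0$ on $\bP^1$.

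If $G$ is $2$-transitive, then $Y$ is irreducible, and
$$\xi^{k-1}\simeq\Nm_p(p^*\xi)\simeq\Nm_p(q^*\xi)\simeq\pi^*(\Nm_\pi\xi)\otimes\xi^{-1}\simeq\xi^{-1}.$$
So $\xi^k$ is trivial, and therefore so is $\xi$.

Otherwise, by Burnside's theorem on transitive groups of prime degree \cite[\S3.5]{DM}, $G$ is a group of affine transformations of $\bF_k$ containing the translations. Only the identity fixes two points. So we may identify $N$ with $\widehat C$ in such a way that $p$ is the quotient by the stabilizer $G_0$ of $0$, and $q=p\circ\sigma$ for a non-trivial translation $\sigma$. The bundle $p^*\xi$ is $\sigma$-invariant, whence
$$(p^*\xi)^k\simeq\bigotimes_{i=0}^{k-1}(p\sigma^i)^*\xi\simeq p^*\pi^*\Nm_\pi\xi\simeq\cO_{\widehat C}.$$
It follows that $p^*\xi$ is trivial.

The group $G$ is generated by elements having a fixed point on $\widehat C$. Each of these is either a translation or conjugate to its linear part, which lies in $G_0$. So $G_0$ is also generated by elements having a fixed point, and $p$ factors through no non-trivial \'etale cover of $C$. Hence $p^*$ is injective on $J[\ell]$, and $\xi$ is trivial.
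\end{proof}

\subsection{Vanishing thetanulls}
A theta divisor $\Theta_L$ is symmetric exactly when $L$ is a theta characteristic. In this case the squares in Theorem \ref{main} become useful, since every vanishing thetanull is counted at least four times.

\begin{proof}[Proof of Theorem \ref{two}]
Put $\epsilon=kg/(g+k-1)$ and let $\nu$ be the number of vanishing thetanulls. There are $2^{g-1}(2^g-1)$ odd theta characteristics. Theorem \ref{main} with $n=2$ gives
$$2^{g-1}(2^g-1)+4\nu\leq\epsilon\,4^{g-1},$$
which is the bound in (i). Equivalently, for $\Theta$ symmetric,
\begin{equation}\label{nonzero}
4^g-\Theta(2)\geq(10-\epsilon)4^{g-2}+3\cdot2^{g-3}.
\end{equation}
Since $\epsilon<k$, this completes the proof of (i).

For (ii), recall that the gonality is at most $(g+3)/2$. If $g=3$, then $k=3$, and the right-hand side of \eqref{nonzero} is $35.8>\binom73$. For $g\geq4$ it suffices to show that
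$$10-\epsilon\ \geq\ \beta_g:=4^{2-g}\binom{2g+1}{g}.$$
Since $\epsilon$ increases with $k$, we may take $k=\min(8,\lfloor(g+3)/2\rfloor)$. For $g\leq13$ the values are as follows, with $10-\epsilon$ rounded down and $\beta_g$ rounded up.
{\small
$$\begin{array}{c|cccccccccc}
g&4&5&6&7&8&9&10&11&12&13\\ \hline
10-\epsilon&8&7.5&7.33&6.81&6.66&6.14&6&5.47&5.33&4.8\\
\beta_g&7.88&7.22&6.71&6.29&5.94&5.64&5.39&5.16&4.96&4.79
\end{array}$$}

For $g\geq13$ we have $k=8$ and $10-\epsilon=(2g+70)/(g+7)$. When $g$ is replaced by $g+1$, this number and $\beta_g$ are multiplied by
$$1-\frac{28}{(g+35)(g+8)}\qquad\text{and}\qquad1-\frac1{2g+4}$$
respectively. The first factor is the larger one, because $g^2-13g+168>0$. We conclude by induction.
\end{proof}

\begin{remark}
Since $\beta_g\to0$, part (ii) also holds for $k=9$ when $g$ is large. Part (ii) applies to every smooth plane curve of degree $4\leq d\leq9$, since projection from a general point of the curve is a simple cover whose degree $d-1$ is the gonality.
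\end{remark}

\begin{remark}
A different approach to $\Theta(2)$ is proposed in \cite[\S3.3]{APS}. Let $M^+(g)$ be the matrix, with entries $\pm1$, of the Weil pairing on the even characteristics. Let $h_0$ be the least order of a principal submatrix of $M^+(g)$ having the eigenvalue $2^g$ with multiplicity at least $2^g$. The conjecture closing that paper amounts to $h_0=3^g$. It fails: for $g\geq3$ one has
$$8^{g/2}\leq h_0\leq3\cdot8^{g/2}.$$
For the lower bound, the square of such a submatrix has trace $h_0^2$, and this trace is at least $2^g4^g$. For the upper bound, put $j=\lceil(g+3)/2\rceil$ and take the even characteristics $(a,b)\in\bF_2^g\times\bF_2^g$ with $a_i=0$ for $i>j$. The corresponding submatrix is the Kronecker product of $M^+(j)$ with the all-ones matrix of order $2^{g-j}$. Its order is $2^{g-1}(2^j+1)$. By the description of the spectrum of $M^+(j)$ recalled in \cite[\S3.3]{APS}, it has the eigenvalue $2^g$ with multiplicity $(2^j+1)(2^{j-1}+1)/3>2^g$. For $g=7$ this already gives $h_0\leq2112<3^7$.
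\end{remark}

\end{document}
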